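\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\begin{document}

\title{Natural extensions over Hofbauer towers via shrinking fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruin and Kalle that builds the natural extension of a map with locally constant Jacobian from its Hofbauer tower. The proof rests on one inequality, which shows that the fibres of the tower shrink in the symmetric difference metric.
\end{abstract}

\maketitle

\section{Introduction}

The natural extension of a probability preserving system $(X,\mathcal B,\mu,T)$ is the smallest invertible system that has it as a factor. Rohlin \cite{Roh64} proved that, on a Lebesgue space, it exists and is unique up to isomorphism. An invertible extension is the natural one precisely when almost each of its points can be recovered from the projection of its orbit to $X$.

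The model case is the baker's map, which lies over $x\mapsto 2x \pmod 1$ and halves vertical distances. After $n$ steps the projected orbit determines the vertical coordinate up to $2^{-n}$, so the infinite past determines it exactly. Dajani, Kraaikamp and Solomyak \cite{DKS} found a model of this kind for $\beta$-transformations. Bruin and Kalle \cite{BK} treated general maps with locally constant Jacobian, by thickening each level of Hofbauer's tower \cite{Hof79} with a vertical interval. Their construction was recently made explicit for $(-\beta)$-transformations, with $\beta$ above the golden mean, by Akiyama, Ei and Ito \cite{AEI}.

The hard step in the main theorem of Bruin and Kalle \cite[Theorem 2]{BK} is to recover the level of a point from its projected past. Like Keller \cite{Kel89} and Buzzi \cite{Buz99}, they rely on orbits in the tower with the same projection eventually \emph{coinciding}. For this they follow the cylinders that straddle the boundary of a level, remove an exceptional set of backward orbits, and separate the remaining points case by case. The assertions about invariant $\mu$ are taken from a theorem of Keller \cite[Theorem 2]{Kel89}.

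In this paper we observe that such orbits need only \emph{approach} each other. The levels carry the metric $\mu(D\triangle D')$, and in this metric the distance to the orbit started in the base is bounded by a martingale that tends to zero (Lemma~\ref{l:shrink}). The argument for the baker's map then recovers the level as well as the vertical coordinate, and the same lemma shows that the lift is unique. Neither the analysis of boundaries nor Keller's theorem is needed. Beyond basic measure theory we use only Poincar\'e recurrence, L\'evy's martingale theorem and Scheff\'e's lemma; for the last two see \cite{Wil91}.

The construction, the identity \eqref{q:rho} and the stacking argument of Lemma~\ref{l:inv} come from \cite{BK}. That shrinking fibres force a unique lift is a known principle, developed in general by Kloeckner \cite{Klo}. The passage from exact to asymptotic knowledge of a hidden state has a counterpart for finite hidden Markov models in the work of Travers and Crutchfield \cite{TC}. Our contribution is the estimate that makes these ideas apply to the tower.

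Section~\ref{s:constr} contains the construction and the whole proof. In \cite{BK} natural extensions are defined for non-invertible systems only. We allow invertible ones too, with the sole exception of a single periodic orbit. Section~\ref{s:ex} shows that this exception can occur.

\section{The construction and the proof}\label{s:constr}

\subsection{The transformations}\label{ss:class}
Let $\mu$ be a Borel probability measure on a compact set $X\subset\R^q$, and let $\mathcal B$ be the completed Borel $\sigma$-algebra. Let $\mathcal Z=\{Z_1,\dots,Z_N\}$ be a partition of $X$, modulo $\mu$, into closed sets of positive measure. The hypotheses of \cite{BK} on $T:X\to X$, which we assume throughout, are as follows.
\begin{itemize}
\item[(c1)] The restriction of $T$ to the interior of $Z_j$ has a unique continuous injective extension to $Z_j$.
\item[(c2)] Images and preimages of measurable sets are measurable, and preimages of null sets are null.
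\item[(c3)] The \emph{cylinders}, that is, the elements of $\mathcal Z_n=\bigvee_{k=0}^nT^{-k}\mathcal Z$ for $n\ge0$, generate $\mathcal B$ modulo $\mu$.
\item[(c4)] There are $s_j\ge1$ with $\mu(TA)=s_j\mu(A)$ for measurable $A\subseteq Z_j$.
\item[(c5)] Every $A\in\mathcal B$ with $T^{-1}A=A$ has measure $0$ or $1$.
\item[(c6)] The forward orbit of $\bigcup_j\partial Z_j$ is a null set.
\end{itemize}

By (c2) and (c4), a null set remains null when we saturate it under the operations $A\mapsto T^{-1}A$ and $A\mapsto T(A\cap Z_j)$. Deleting such a set from $X$, we may treat countably many identities modulo $\mu$ as exact. So we assume that $\mathcal Z$ is a true partition, that $T$ is injective on each $Z_j$, and that non-empty cylinders have positive measure. By (c3), applied to a countable base of the topology, we may also assume that cylinders separate points.

Let $C_n(x)$ be the element of $\mathcal Z_n$ containing $x$. Put $s(x)=s_j$ for $x\in Z_j$, and $J_n(x)=s(x)s(Tx)\cdots s(T^{n-1}x)$. Iterating (c4) gives
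\begin{equation}\label{q:jac}
\mu(T^nA)=J_n(x)\,\mu(A)\qquad\text{for measurable }A\subseteq C_n(x).
\end{equation}

\subsection{The tower and its fibres}
The \emph{levels} are the non-empty sets $T^nC$ with $C\in\mathcal Z_n$ and $n\ge0$, two of them being identified if they differ by a null set. Because of this identification,
\[
d(D,D')=\mu(D\triangle D')
\]
is a metric on the set $\mathcal D$ of levels. Enumerate them as $D_u$, $u\in\alpha\subseteq\N$, starting with the \emph{base} $D_j=Z_j$, $1\le j\le N$. Each level lies in one $Z_j$, so $s$ has a constant value $s_u$ on $D_u$. Write $u\to v$ if $D_v=TD_u\cap Z_j$ for some $j$. Every non-empty set $TD_u\cap Z_j$ is a level, which gives the Markov property:
\begin{itemize}
\item[(M)] For fixed $u$, the sets $D_{uv}=D_u\cap T^{-1}D_v$ with $u\to v$ partition $D_u$. The map $T:D_{uv}\to D_v$ is a bi-measurable bijection that multiplies $\mu$ by $s_u$.
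\end{itemize}
The \emph{Hofbauer tower} is $\hat X=\{(x,u):x\in D_u\}$, with the projection $\pi(x,u)=x$ and the map $\hat T(x,u)=(Tx,v)$ for $x\in D_{uv}$. Given $(x,u)$, we write $\hat T^n(x,u)=(T^nx,u_n)$. By induction on $n$,
\begin{equation}\label{q:level}
D_{u_n}=T^n\big(C_n(x)\cap D_u\big)\ \subseteq\ T^nC_n(x)=:W_n(x).
\end{equation}
The level $W_n(x)$ depends on $x$ but not on $u$. The next lemma therefore says that the tower forgets its initial level.

\begin{lemma}\label{l:shrink}
For $\mu$-a.e.\ $x$ and every $u$ with $x\in D_u$, we have $d(D_{u_n},W_n(x))\to0$.
\end{lemma}

\begin{proof}
By \eqref{q:jac}, $J_n(x)\mu(C_n(x))\le1$. Hence \eqref{q:jac} and \eqref{q:level} give
\[
d\big(D_{u_n},W_n(x)\big)=J_n(x)\,\mu\big(C_n(x)\setminus D_u\big)
\le\frac{\mu(C_n(x)\setminus D_u)}{\mu(C_n(x))}.
\]
The right-hand side is the conditional probability of $X\setminus D_u$ given $\mathcal Z_n$. By (c3) and L\'evy's theorem it converges a.e.\ to the indicator function of $X\setminus D_u$, which vanishes on $D_u$. There are only countably many $u$, so one null set serves for all.
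\end{proof}

\subsection{The lifted measure}
Let $\bar\mu$ be the measure on $\hat X$ that equals $\mu$ on each level. Let $\hat\mu_1$ be its restriction to the base, and consider the probability measures
\[
\hat\mu_n=\frac1n\sum_{k=0}^{n-1}\hat\mu_1\circ\hat T^{-k}.
\]
We say that $\mu$ \emph{lifts} to $\hat\mu$ if $\hat\mu_n\to\hat\mu$ vaguely, that is, weakly on the closure of each level. From now on we assume that $\mu$ lifts to a probability measure $\hat\mu$, and we put $\mu_*=\hat\mu\circ\pi^{-1}$.

\begin{proposition}\label{p:density}
The measure $\hat\mu$ is $\hat T$-invariant. It has a constant density $\rho_u$ with respect to $\bar\mu$ on each level $D_u$, and
\begin{equation}\label{q:rho}
\rho_v=\sum_{u:\,u\to v}\frac{\rho_u}{s_u}.
\end{equation}
In particular, $\mu_*$ is $T$-invariant and $\mu_*\ll\mu$. If $\mu$ is $T$-invariant, then $\mu_*=\mu$.
\end{proposition}

\begin{proof}
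By (M), $\hat T$ sends a measure with constant densities $r_u$ to the measure with constant densities $r'_v=\sum_{u\to v}r_u/s_u$. So on each level $\hat\mu_n$ is a multiple of $\bar\mu$, and vague convergence means that the coefficients converge. Call their limits $\rho_u$.

By Scheff\'e's lemma, probability densities that converge pointwise to a probability density converge in $L^1$. Thus $\hat\mu_n\to\hat\mu$ in total variation. Since $\|\hat\mu_n\circ\hat T^{-1}-\hat\mu_n\|\le2/n$, the limit is invariant, and this is \eqref{q:rho}. If $\mu$ is invariant, then every $\hat\mu_n$ projects to $\mu$, and so does $\hat\mu$.
\end{proof}

\begin{proposition}\label{p:unique}
The only $\hat T$-invariant probability measure that projects to $\mu_*$ is $\hat\mu$.
\end{proposition}

\begin{proof}
Let $\lambda$ be such a measure, let $B\in\mathcal B$, and let $f:\mathcal D\to[0,1]$ be Lipschitz for $d$. By invariance, and then by Lemma~\ref{l:shrink} and bounded convergence,
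\begin{align*}
\int 1_B(x)f(D_u)\,d\lambda(x,u)
&=\int 1_B(T^nx)f(D_{u_n})\,d\lambda(x,u)\\
&=\int 1_B(T^nx)f(W_n(x))\,d\mu_*(x)+o(1)
\end{align*}
as $n\to\infty$. So the left-hand side does not depend on $\lambda$. Take $f=(1-d(\cdot,D_v))^k$ and let $k\to\infty$. It follows that $\lambda\{(x,v):x\in B\cap D_v\}$ does not depend on $\lambda$, for any $B$ and $v$.
\end{proof}

\subsection{The natural extension}

\begin{definition}\label{d:ne}
A probability preserving system $(Y,\mathcal C,\nu,F)$, with a measurable map $\phi:Y\to X$, is a \emph{natural extension} of $(X,\mathcal B,\mu_*,T)$ if, modulo null sets,
\begin{itemize}
\item[(a)] $F$ is a bi-measurable bijection;
\item[(b)] $\phi$ is onto, $\phi\circ F=T\circ\phi$ and $\nu\circ\phi^{-1}=\mu_*$;
\item[(c)] $\bigvee_{n\ge0}F^n(\phi^{-1}\mathcal B)=\mathcal C$.
\end{itemize}
\end{definition}

The space of Bruin and Kalle is the disjoint union of the \emph{rugs} $R_u=D_u\times[0,\rho_u)$:
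\[
Y=\{(x,y,u):x\in D_u,\ 0\le y<\rho_u\}.
\]
It carries the Borel $\sigma$-algebra $\mathcal C$, and the measure $\nu$ that on each rug is the product of $\mu$ and Lebesgue measure. We call $y$ the \emph{height}. Set $\phi(x,y,u)=x$ and, for $x\in D_{uv}$,
\begin{equation}\label{q:F}
F(x,y,u)=\Big(Tx,\ \frac y{s_u}+c_{uv},\ v\Big),
\qquad c_{uv}=\sum_{t<u:\ t\to v}\frac{\rho_t}{s_t}.
\end{equation}

\begin{lemma}\label{l:inv}
The measure $\nu$ is an $F$-invariant probability measure, and {\rm(a)} and {\rm(b)} hold.
\end{lemma}

\begin{proof}
By (M), for each arrow $u\to v$ the map $F$ is a bi-measurable, measure preserving bijection
\[
D_{uv}\times[0,\rho_u)\ \longrightarrow\ D_v\times[c_{uv},\,c_{uv}+\rho_u/s_u).
\]
As $v$ varies, the sets on the left partition $R_u$. As $u$ varies, the sets on the right partition $R_v$, by \eqref{q:rho}. This proves (a) and invariance.

Forgetting the height sends $\nu$ to $\hat\mu$, so $\nu\circ\phi^{-1}=\mu_*$. By \eqref{q:F}, $\phi\circ F=T\circ\phi$. Finally, $\phi$ maps $Y$ onto the forward invariant set $\bigcup_{\rho_u>0}D_u$, which has full $\mu_*$-measure. (Being a coordinate projection, $\phi$ also takes Borel sets to measurable sets, as is required in \cite{BK}.)
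\end{proof}

\begin{lemma}\label{l:gen}
If $\mu_*$ has no atoms, then {\rm(c)} holds.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be generated by the $\nu$-null sets and the maps $\phi\circ F^n$, $n\in\Z$. It is invariant under $F$ and $F^{-1}$. Since $\phi\circ F^n=T^n\circ\phi$ for $n\ge0$, it equals the left-hand side of (c) modulo $\nu$. The coordinate $x$ is $\mathcal A$-measurable, and we must show that $u$ and $y$ are too. Both follow from one observation.
\begin{itemize}
\item[$(*)$] Let $h:Y\to\R$ be measurable. If $h\circ F^n-h_n\to0$ a.e.\ for some $\mathcal A$-measurable functions $h_n$, then $h$ is $\mathcal A$-measurable.
\end{itemize}
Indeed, $h-h_n\circ F^{-n}$ has the same distribution as $h\circ F^n-h_n$. So $h$ is the limit in measure of the $\mathcal A$-measurable functions $h_n\circ F^{-n}$.

\smallskip
\emph{The level.} Fix $v$. By Lemma~\ref{l:shrink} and the triangle inequality, $(*)$ applies to
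\[
h(x,y,u)=d(D_u,D_v),\qquad h_n(x,y,u)=d(W_n(x),D_v).
\]
Hence $R_v=\{h=0\}$ belongs to $\mathcal A$.

\smallskip
\emph{The height.} By \eqref{q:F}, the height of $F^n(x,y,u)$ is $y/J_n(x)$ plus a measurable function of $(x,u)$. We now know that this function is $\mathcal A$-measurable, so by $(*)$ it suffices to show that $J_n(x)\to\infty$ $\nu$-a.e. From \eqref{q:jac} and \eqref{q:level},
\[
J_n(x)\ge\frac{\mu(D_{u_n})}{\mu(C_n(x))}.
\]
By Poincar\'e recurrence, at $\nu$-a.e.\ point the numerator equals $\mu(D_u)>0$ infinitely often. The denominator decreases to $\mu(\{x\})$. This limit is zero $\nu$-a.e., because the countably many atoms of $\mu$ form a $\mu_*$-null set. So the non-decreasing sequence $J_n(x)$ is unbounded, as required.
\end{proof}

We can now state the result.

\begin{theorem}[{cf.\ \cite[Theorem 2]{BK}}]\label{t:main}
Suppose that {\rm(c1)--(c6)} hold and that $\mu$ lifts to a probability measure $\hat\mu$. Put $\mu_*=\hat\mu\circ\pi^{-1}$.
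\begin{itemize}
\item[(i)] $(Y,\mathcal C,\nu,F)$, with the map $\phi$, is the natural extension of $(X,\mathcal B,\mu_*,T)$ whenever the latter is non-invertible. More precisely, it is the natural extension if and only if $\mu_*$ is not carried by a periodic orbit.
\item[(ii)] $\hat\mu$ is the unique $\hat T$-invariant probability measure that projects to $\mu_*$. If $\mu$ is $T$-invariant, then $\mu_*=\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) is contained in Propositions~\ref{p:density} and~\ref{p:unique}. If $\mu_*$ has no atoms, then Lemmas~\ref{l:inv} and~\ref{l:gen} give (i).

If $\mu_*$ has an atom, then by recurrence the atom lies on a periodic orbit $O$. The increasing union $\bigcup_nT^{-n}O$ is invariant, so it has full $\mu$-measure by (c5). As $\mu_*\ll\mu$ is invariant, $\mu_*(O)=1$, and the system is invertible. In this case the left-hand side of (c) is finite modulo $\nu$, whereas $\nu$ has no atoms, so (c) fails.
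\end{proof}

\begin{remark}
Conditions (c1) and (c6) were used only to make $T$ injective on each $Z_j$ outside a null set, and they can be replaced by that property. Condition (c5) was used only to deal with atoms. Without it, (ii) still holds, and $F$ is still the natural extension whenever $\mu_*$ has no atoms.
\end{remark}

\section{A periodic example}\label{s:ex}

Non-invertibility appears in \cite[Definition 1]{BK} rather than in the statement of \cite[Theorem 2]{BK}. We check that the other hypotheses do not rule out a periodic $\mu_*$, even for an expanding interval map.

Let $X=[-3,3]$, with $Z_1=[-1,1]$, $Z_2=[1,3]$ and $Z_3=[-3,-1]$. Let $T$ be the odd map given by
\[
Tx=\begin{cases}\frac32x&\text{if }0\le x\le1,\\[1mm]
\frac32(2-x)&\text{if }1\le x\le3,\end{cases}
\]
and let $\mu$ be the uniform measure on $P=\{-2,0,2\}$. The branches are affine and expanding, which gives (c1) and (c3). Since $TX=[-\frac32,\frac32]$, we have $T^{-1}P=T^{-1}\{0\}=P$. Each $Z_j$ contains exactly one point of $P$, in its interior. These facts give (c2), (c5), (c6), and (c4) with all $s_j=1$.

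Modulo $\mu$ the levels are $Z_1,Z_2,Z_3$, and every arrow ends at $Z_1$. So $\mu$ lifts to the point mass at $(0,1)\in\hat X$, and $\mu_*$ is the point mass at $0$. Here $\rho_1=3$ and $\rho_2=\rho_3=0$. Thus $F$ is the identity on $\{0\}\times[0,3)$, while the natural extension is a single point.

\end{document}
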